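\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\pro}[2]{\langle{#1}|{#2}\rangle}
\newcommand{\dgg}{^{\dagger}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\im}{{\rm i}}
\newcommand{\eps}{\epsilon}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\title{Characterization of the steady states realized by Markovian feedback
with inefficient detection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Markovian feedback can give a master equation a pure steady state, but
detector loss or uncontrolled decoherence usually makes this impossible.
We determine which states remain available, for any finite dimension $n$,
any efficiency $\eta$, and any decoherence.
A state with distinct nonzero eigenvalues can be made steady if and only if at
most $n-1$ explicit inequalities hold. We parametrize all the Hamiltonians that
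do this and decide when the state can be made globally attractive.
The same inequalities describe the closure of the set of all steady states.
For a nondegenerate Hermitian measurement operator and no other decoherence,
the highest purity of an attractive state is
$\sqrt{\eta}\coth(n\,{\rm artanh}\sqrt{\eta})$.
For a target that is an eigenvector of the measured quadrature, the least
infidelity grows as the square root of the noise, with a constant that we find
exactly. For the Bell state of two collectively damped qubits it is asymptotic
to $\sqrt{1-\eta}$.
\end{abstract}

\maketitle

\section{Introduction}

Consider an $n$-level system, $n\geq2$, whose output field is measured by a
homodyne detector of efficiency $0<\eta\leq1$.
When the photocurrent is fed back through a Hamiltonian $F$, the averaged state
obeys a master equation of Lindblad form \cite{lindblad,wiseman,wmw},
\begin{eqnarray}
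\label{master}
 \frac{d\rho}{dt}={\cal L}\rho
 &=&-\im[H',\rho]+{\cal D}[c-\im F]\rho+\frac{1-\eta}{\eta}{\cal D}[F]\rho
   +\sum_{\nu=1}^{M}{\cal D}[b_\nu]\rho,\\
 H'&:=&H+\tfrac12(c\dgg F+Fc),\qquad
 {\cal D}[b]\rho:=b\rho b\dgg-\tfrac12 b\dgg b\rho-\tfrac12\rho b\dgg b.\nonumber
\end{eqnarray}
Here $c$ is the measurement operator, the $b_\nu$ describe unmonitored
decoherence, and $H$ is the driving Hamiltonian.
We take $c$, $b_\nu$, and $\eta$ as given, and let $F$ and $H$ be arbitrary
Hermitian matrices.
We call a state {\it realizable} if it is a steady state for some $(F,H)$, and
{\it stabilizable} if, for some $(F,H)$, every solution converges to it.

The ideal case $\eta=1$, $M=0$ is well understood for pure states.
Yamamoto \cite{yamamoto} characterized the Hamiltonians that realize a pure
state.
Ticozzi and Viola \cite{tv1,tv2} proved that a pure state is stabilizable if and
only if its projector does not commute with $c+c\dgg$.
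Ticozzi, Schirmer, and Wang \cite{tsw} showed how to stabilize a mixed state
when the Lindblad operator itself can be designed.

However, Yamamoto also observed that for $\eta<1$ feedback yields no pure steady
state that is unavailable without it, and he asked for design methods that give
the purest mixed one.
Exact answers are known for a qubit \cite{ww,wmw,patti} and for linear systems
\cite{dj}.
In general dimension there are fidelity bounds in terms of the control strength
\cite{ky,omg}, and there is a theory of the states that can be held by
a Hamiltonian alone \cite{sgb,lrg,malvetti}.
To our knowledge, the set of steady states of Eq.~(\ref{master}) has not been
determined.

This paper determines it: exactly for states with distinct nonzero eigenvalues
(Theorems 1 and 2), and up to closure for all states (Theorem 3).
The pure-state results of \cite{yamamoto,tv2} are the case of rank one.
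We then use the characterization to obtain sharp limits on purity and fidelity
(Theorems 4--6), and apply it to the two examples of \cite{yamamoto}.

\section{A characterization of the feedback Hamiltonian}

\subsection{The condition for a mixed steady state}

Define
\[
 B:=\sqrt{\eta}\,c-\frac{\im F}{\sqrt{\eta}},\qquad
 X:=\sqrt{\eta}\,(c+c\dgg),\qquad
 b_0:=\sqrt{1-\eta}\,c,\qquad
 {\cal E}:=\sum_{\nu=0}^{M}{\cal D}[b_\nu].
\]
Expanding the dissipators shows that Eq.~(\ref{master}) is the same as
\begin{equation}
\label{normal}
 {\cal L}\rho=-\im[H',\rho]+{\cal D}[B]\rho+{\cal E}\rho,\qquad B+B\dgg=X.
\end{equation}
As $(F,H)$ varies, $B$ runs over all matrices with $B+B\dgg=X$, and $H'$ runs
independently over all Hermitian matrices.
Thus the available generators depend only on $X$ and $b_0,\ldots,b_M$.
The letter $J$ will denote any of the Lindblad operators $B,b_0,\ldots,b_M$.

Write $\rho=\sum_ip_i\ket{i}\bra{i}$ with $p_1\geq\cdots\geq p_n$, and take all
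matrix elements in this basis.
We call $k\in\{1,\ldots,n-1\}$ a {\it gap} of $\rho$ if $p_k>p_{k+1}$.
For a gap $k$, let $P_k:=\sum_{i\leq k}\ket{i}\bra{i}$ and
\begin{equation}
\label{Ck}
 C_k(\rho):=\sum_{i\leq k<j}\Big[w_{ij}p_j-w_{ji}p_i
     +\frac{p_ip_j}{p_i-p_j}|X_{ij}|^2\Big],\qquad
 w_{ij}:=\sum_{\nu=0}^{M}|\bra{i}b_\nu\ket{j}|^2 .
\end{equation}
This number does not depend on the basis chosen within each eigenspace, and it
does not involve $F$ or $H$.
Each summand is nonincreasing in $p_i$ and nondecreasing in $p_j$.
It is strictly increasing in $p_j$ unless $w_{ij}=X_{ij}=0$.

For $p_i>p_j$ we parametrize the element $F_{ij}$ by a complex number $z_{ij}$:
\begin{equation}
\label{Fz}
 F_{ij}=\im\eta\,\frac{(c\rho+\rho c\dgg)_{ij}}{p_i-p_j}+\im\sqrt{\eta}\,z_{ij}.
\end{equation}
Equivalently,
\begin{equation}
\label{Bz}
 B_{ij}=\frac{p_iX_{ij}}{p_i-p_j}+z_{ij},\qquad
 B_{ji}^{*}=-\frac{p_jX_{ij}}{p_i-p_j}-z_{ij}.
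\end{equation}

\medskip\noindent{\bf Lemma 1.}~{\it For every $(F,H)$ and every gap $k$ of $\rho$,
\begin{equation}
\label{key}
 \Tr(P_k{\cal L}\rho)=C_k(\rho)-\sum_{i\leq k<j}(p_i-p_j)|z_{ij}|^2 .
\end{equation}
In particular, a realizable state has $C_k\geq0$ at every gap.}

\medskip\noindent{\bf Proof:}~
The commutator does not contribute, because $P_k$ commutes with $\rho$.
For any $J$,
\[
 \Tr(P_k{\cal D}[J]\rho)=\sum_{i\leq k<j}\big(|J_{ij}|^2p_j-|J_{ji}|^2p_i\big).
\]
The operators $b_\nu$ give the first two terms of Eq.~(\ref{Ck}).
For $J=B$ we insert Eq.~(\ref{Bz}). The terms linear in $z_{ij}$ cancel, leaving
\[
 |B_{ij}|^2p_j-|B_{ji}|^2p_i
 =\frac{p_ip_j}{p_i-p_j}|X_{ij}|^2-(p_i-p_j)|z_{ij}|^2 .
\]
This proves Eq.~(\ref{key}). \qed

\medskip
Hence $C_k$ is the largest rate at which feedback can increase
$p_1+\cdots+p_k$, and the choice $z_{ij}=0$ attains this rate at all gaps at
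once.
Terms of the form $p_ip_j|X_{ij}|^2/(p_i-p_j)$ are familiar from the motion of
the eigenvalues of the conditional state \cite{sj}.

We say that $\rho$ is {\it simple} if its nonzero eigenvalues are distinct.
If its rank is $r$, its gaps are then $k=1,\ldots,\min(r,n-1)$.
Pure states are simple.

\medskip\noindent{\bf Theorem 1.}~{\it A simple state $\rho$ is a steady state of
Eq.~(\ref{master}) if and only if
\begin{eqnarray}
\label{condF}
 &&\sum_{i\leq k<j}(p_i-p_j)|z_{ij}|^2=C_k(\rho)\quad\mbox{for every gap }k,\\
\label{condH}
 &&H'_{ij}=\frac{\im\,({\cal D}[B]\rho+{\cal E}\rho)_{ij}}{p_i-p_j}
   \quad\mbox{whenever }p_i\neq p_j .
\end{eqnarray}
Consequently, $\rho$ is realizable if and only if $C_k(\rho)\geq0$ at every gap.
One solution of Eq.~(\ref{condF}) is then
\begin{equation}
\label{design}
 z_{k,k+1}=\sqrt{\frac{C_k(\rho)}{p_k-p_{k+1}}},\qquad z_{ij}=0\quad(j>i+1).
\end{equation}}

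\noindent{\bf Proof:}~
We have $(-\im[H',\rho])_{ij}=\im(p_i-p_j)H'_{ij}$.
So Eq.~(\ref{condH}) says that $({\cal L}\rho)_{ij}=0$ whenever $p_i\neq p_j$.
It is compatible with $H'=H'\mbox{}\dgg$ for every $B$.
By Lemma 1 and $\Tr{\cal L}\rho=0$, Eq.~(\ref{condF}) says that
$({\cal L}\rho)_{ii}=0$ for all $i\leq r$.
If $r<n$, there remains the block of ${\cal L}\rho$ on the kernel of $\rho$.
It equals
\[
 \sum_J(I-P_r)J\rho J\dgg(I-P_r),
\]
which is positive semidefinite.
Its trace is $-\Tr(P_r{\cal L}\rho)$, so it vanishes when Eq.~(\ref{condF}) holds.
Finally, under Eq.~(\ref{design}) only the pair $(k,k+1)$ contributes to the
$k$th sum in Eq.~(\ref{condF}). \qed

\medskip
Equations (\ref{Fz}), (\ref{condF}), and (\ref{condH}) parametrize all the pairs
$(F,H)$ that realize $\rho$. The elements of $F$ and $H'$ with $p_i=p_j$ are free.
Solving for the Hamiltonian as in Eq.~(\ref{condH}) is standard in open-loop
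control \cite{sgb,lrg,malvetti}.
The new step is to solve the remaining conditions, which are quadratic in $F$.

For $\rho=\ket{\phi}\bra{\phi}$ we have $C_1=-\sum_{j>1}w_{j1}$.
So $C_1\geq0$ requires $\ket{\phi}$ to be an eigenvector of every $b_\nu$,
including $b_0$. This is the obstruction found in \cite{yamamoto}.
When $\eta=1$ and $M=0$, Eqs.~(\ref{condF}) and (\ref{condH}) reduce to the two
eigenvector conditions in Theorem 2 of that paper.

\subsection{The condition for global attraction}

Let $G:=-\im H'-\frac12\sum_JJ\dgg J$. We use two known facts \cite{tv2,sw}.
\begin{itemize}
\item[(A)] The support of a steady state is invariant under $G$ and every $J$.
Conversely, every nonzero subspace with this invariance contains the support of
a steady state.
\item[(B)] If the steady state is not unique, there are two steady states with
orthogonal supports. If it is unique, every solution converges to it.
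\end{itemize}
The idea of removing unwanted steady states with a large diagonal Hamiltonian
appears in \cite{tsw} for a tridiagonal Lindblad operator.
We need a general version.

\medskip\noindent{\bf Lemma 2.}~{\it Let $\rho$ be a steady state, diagonal in the
basis $\{\ket{i}\}$.
Draw an arrow $j\to i$ whenever $J_{ij}\neq0$ for some $J$.
Suppose that a directed path leads from every index to $1$.
Then, for all large $\omega$, adding $\omega\sum_jj\ket{j}\bra{j}$ to $H$ makes
$\rho$ globally attractive.}

\medskip\noindent{\bf Proof:}~
The added term commutes with $\rho$, so $\rho$ remains steady.
The operator $G$ becomes $G_\omega$, and $G_\omega/\omega$ tends to
$-\im\sum_jj\ket{j}\bra{j}$ as $\omega\to\infty$.
For large $\omega$, therefore, $G_\omega$ has distinct eigenvalues, with
eigenvectors $\ket{u_j}\to\ket{j}$ and dual vectors $\bra{v_j}\to\bra{j}$.
Moreover, $\bra{v_i}J\ket{u_j}\neq0$ whenever $J_{ij}\neq0$.

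By (A), the support of any steady state is spanned by some of the $\ket{u_j}$.
Suppose it contains $\ket{u_j}$ and that $j\to i$.
Then it contains a vector $J\ket{u_j}$ with a nonzero component along
$\ket{u_i}$, and hence it contains $\ket{u_i}$.
Thus every support contains $\ket{u_1}$, and (B) completes the proof. \qed

\medskip
For a simple state of rank $r$, define an undirected graph on $\{1,\ldots,r\}$.
Two indices $i<j$ are joined if $X_{ij}\neq0$, or $w_{ij}+w_{ji}>0$, or
$j=i+1$ and $C_i>0$.

\medskip\noindent{\bf Theorem 2.}~{\it A simple state of rank $r$ is stabilizable
if and only if the following three conditions hold:
(a) $C_k\geq0$ at every gap;
(b) its graph is connected;
(c) either $r=n$, or $P_r$ fails to commute with at least one of
$X,b_0,\ldots,b_M$.}

\medskip\noindent{\bf Proof:}~
Assume (a)--(c), and choose $(F,H)$ by Eqs.~(\ref{design}) and (\ref{condH}).
By Eq.~(\ref{Bz}), every edge of the graph carries an arrow in at least one
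direction.
Let $T$ be the set of indices $i\leq r$ from which a directed path leads to $1$.
No arrow enters $T$ from another index $j\leq r$.
Summing $({\cal L}\rho)_{ii}=0$ over $i\in T$ gives
\[
 \sum_{i\in T}\sum_{j\notin T}\sum_J|J_{ji}|^2p_i
 =\sum_{i\in T}\sum_{j\notin T}\sum_J|J_{ij}|^2p_j=0 .
\]
So no arrow leaves $T$ either, and (b) gives $T=\{1,\ldots,r\}$.

If $r<n$, then $(I-P_r)JP_r=0$ for all $J$ by (A).
Condition (c) and $X=B+B\dgg$ then imply $P_rJ(I-P_r)\neq0$ for some $J$.
Pick $i\leq r$ such that $\bra{i}J$ is nonzero on the kernel of $\rho$, and
choose an orthonormal basis of the kernel on every element of which it is
nonzero.
Then $j\to i$ for all $j>r$.
In both cases Lemma 2 shows that $\rho$ is stabilizable.

Conversely, let $\rho$ be a steady state, so that (a) holds.
Suppose that $\{1,\ldots,r\}$ splits into two nonempty sets $T,T'$ with no edge
between them.
If $z_{ij}\neq0$ with $i<j\leq r$, then Eq.~(\ref{condF}) gives $C_k>0$ for
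$i\leq k<j$, so $i$ and $j$ lie in the same set.
Hence $J_{ij}=J_{ji}=0$ for $i\in T$, $j\in T'$, and all $J$.
Together with (A), this shows that the spans of $T$ and $T'$ are each invariant
under all $J$.
For such $i,j$ it follows that $(J\dgg J)_{ij}=(J\rho J\dgg)_{ij}=0$, and then
$H'_{ij}=0$ by Eq.~(\ref{condH}).
The span of $T$ is therefore invariant under $G$ as well, and it carries a
second steady state.

Finally, suppose that (c) fails.
From $(I-P_r)BP_r=0$ and $B+B\dgg=X$ we see that $B$ commutes with $P_r$.
Then $(I-P_r)GP_r=0$ shows that $H'$ does too.
So the kernel of $\rho$ carries a second steady state. \qed

\medskip
In particular, a simple state of full rank with all $C_k>0$ is stabilizable.

\subsection{States with a degenerate spectrum}

For a degenerate state, the inequalities need not imply exact realizability.
For example, $I/n$ has no gaps. Yet $\Tr(X{\cal D}[B]I)=\Tr(X[B,B\dgg])=0$, so
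$I/n$ is not realizable when $\Tr(X{\cal E}I)\neq0$.
The next theorem shows that such obstructions vanish under an arbitrarily small
change of the state.
We call a gap {\it decoupled} if $P_k$ commutes with all of $X,b_0,\ldots,b_M$.
A gap with $C_k>0$ is never decoupled.

\medskip\noindent{\bf Theorem 3.}~{\it A state $\rho$ is a limit of realizable
states if and only if $C_k(\rho)\geq0$ at every gap.
If, in addition, no gap is decoupled, then $\rho$ is a limit of stabilizable
states that commute with $\rho$.}

\medskip\noindent{\bf Proof:}~
Let a sequence of realizable states converge to $\rho$.
Along a subsequence, their ordered eigenbases converge to an eigenbasis of
$\rho$.
Every gap of $\rho$ is eventually a gap of these states, so the inequalities of
Lemma 1 pass to the limit.

For the converse we perturb the eigenvalues in steps.
Since $C_k$ is homogeneous of degree one in them, normalization can be ignored.

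{\it Step 1.}
Replace the zero eigenvalues by a common small positive number.
This preserves the gaps and decreases no $C_k$.
Next replace every $p_i$ by $p_i^{\beta}$, with $\beta<1$ close to $1$.
The gaps are again preserved.
Apart from the common factor $p_k^{\beta-1}$, this multiplies $p_i$ by
$(p_i/p_k)^{\beta-1}$, which is at most $1$ for $i\leq k$ and greater than $1$
for $i>k$.
By monotonicity, $C_k$ becomes strictly positive unless $w_{ij}=X_{ij}=0$ for
all $i\leq k<j$.
In that case $C_k\geq0$ forces $w_{ji}=0$ too, so the gap is decoupled.
We may thus assume that $\rho$ has full rank and that every gap has $C_k>0$ or
is decoupled.

{\it Step 2.}
Suppose that no gap is decoupled. Put
\[
 g_i:=({\cal E}\rho)_{ii}+\sum_{j:\,p_j\neq p_i}\frac{p_ip_j}{p_i-p_j}|X_{ij}|^2,
 \qquad \Lambda_k:=\sum_{i\leq k}g_i .
\]
Then $\Lambda_0=\Lambda_n=0$, and $\Lambda_k=C_k>0$ at every gap.
Order the basis within each eigenspace so that $g_i$ is nonincreasing there.
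Then $\Lambda_k$ is concave in $k$ between consecutive members of the set
consisting of $0$, $n$, and the gaps.
If $\rho\neq I/n$, there is at least one gap, and so $\Lambda_k>0$ for all
$0<k<n$.
If $\rho=I/n$ and ${\cal E}I\neq0$, the same holds in an ordered eigenbasis of
the traceless matrix ${\cal E}I$.

Now split the eigenvalues slightly, to obtain a state $\rho'$ with
$p'_1>\cdots>p'_n>0$ in this basis.
Pairs $i,j$ from the same eigenspace of $\rho$ contribute nonnegative
$X$-terms to $C_k(\rho')$, and the sum of all other terms tends to $\Lambda_k$
as $\rho'\to\rho$.
So all $C_k(\rho')>0$, and $\rho'$ is stabilizable by Theorem 2.

It remains to treat $\rho=I/n$ with ${\cal E}I=0$.
Take $B=X/2+\im K$, where the Hermitian matrix $K$ commutes with $X$ and is
chosen so that $B$ is not a scalar.
Then $B$ is normal, so $I/n$ is steady.
Choose $\ket{1}$ not to be an eigenvector of $B\dgg$, and complete the basis so
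that $B_{1j}\neq0$ for all $j>1$.
Lemma 2 shows that $I/n$ is stabilizable.

{\it Step 3.}
If some gaps are decoupled, cut the Hilbert space into a direct sum at these
gaps.
The matrices $X$, $b_\nu$, and $\rho$ are block diagonal, and the remaining
$C_k$ involve only one block each.
Apply Step 2 in every block of dimension at least two; blocks of dimension one
are trivially steady.
The direct sums of the resulting operators $B$ and $H'$ have a steady state as
close to $\rho$ as we wish. \qed

\medskip
Therefore the supremum of any continuous figure of merit over the realizable
states equals its maximum subject to $C_k\geq0$.
The unbounded variables $F$ and $H$ have been eliminated.
If $X,b_0,\ldots,b_M$ commute with no common nontrivial projector, this is also
the supremum over the stabilizable states.

\section{The purest steady state}

\subsection{The weight of a given dominant eigenvector}

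For a unit vector $\ket{\phi}$, let $\Pi:=I-\ket{\phi}\bra{\phi}$ and
\[
 \Gamma:=\sum_{\nu=0}^M\|\Pi b_\nu\ket{\phi}\|^2,\qquad
 \Gamma':=\sum_{\nu=0}^M\|\Pi b_\nu\dgg\ket{\phi}\|^2,\qquad
 V:=\|\Pi X\ket{\phi}\|^2 .
\]

\noindent{\bf Theorem 4.}~{\it Suppose that $\Gamma'+V>0$, and let
\begin{equation}
\label{xstar}
 x_*:=\frac{2\Gamma}{\Gamma+\Gamma'+V+\sqrt{(\Gamma+\Gamma'+V)^2-4\Gamma\Gamma'}} .
\end{equation}
Every realizable state with $\ket{1}=\ket{\phi}$ satisfies $p_2/p_1\geq x_*$.
If $x_*<1$, the bound is sharp: the infimum of $p_2/p_1$ over the stabilizable
states with $\ket{1}=\ket{\phi}$ equals $x_*$.
The supremum of $p_1$ over these states lies between $1/[1+(n-1)x_*]$ and
$1/(1+x_*)$.}

\medskip\noindent{\bf Proof:}~
The number $x_*$ is the least root of
$\Gamma'x^2-(\Gamma+\Gamma'+V)x+\Gamma$, and it lies in $[0,1]$.
So there is nothing to prove when $p_2=p_1$.
If $x:=p_2/p_1<1$, monotonicity in $p_j$ gives
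\begin{equation}
\label{C1}
 C_1\leq p_1\Big[\Gamma'x-\Gamma+\frac{Vx}{1-x}\Big],
\end{equation}
with equality when $p_2=\cdots=p_n$.
The bracket is negative for $x<x_*$ and positive for $x_*<x<1$.
Lemma 1 now gives $x\geq x_*$, and hence $p_1\leq1/(1+x_*)$.
For $x_*<x<1$, the state proportional to $\ket{\phi}\bra{\phi}+x\Pi$ has a
single gap, with $C_1>0$.
By Theorem 3 it is a limit of stabilizable states with $\ket{1}=\ket{\phi}$.
Letting $x\to x_*$ proves the remaining claims. \qed

\subsection{The exact limit for a Hermitian measurement operator}

For $\eta<1$ define
\[
 q:=\frac{1-\sqrt{\eta}}{1+\sqrt{\eta}},\qquad
 \pi_k:=\frac{(1-q)\,q^{k-1}}{1-q^n}\quad(k=1,\ldots,n).
\]
A state is majorized by $\pi$ if $p_1+\cdots+p_k\leq\pi_1+\cdots+\pi_k$ for
all $k$.

\medskip\noindent{\bf Theorem 5.}~{\it Let $\eta<1$, let $c$ be normal, and let
$\sum_{\nu=1}^M{\cal D}[b_\nu]I=0$.

(a) If $\rho(0)$ is majorized by $\pi$, then so is $\rho(t)$ for all $t>0$, even
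when $F$ and $H$ are piecewise continuous functions of time.
In particular, every stabilizable state satisfies
\begin{equation}
\label{purity}
 p_1\leq\frac{1-q}{1-q^n},\qquad
 \Tr\rho^2\leq\sqrt{\eta}\,\coth\big(n\,{\rm artanh}\sqrt{\eta}\big).
\end{equation}

(b) Suppose that $c$ is Hermitian with distinct eigenvalues and that $M=0$.
Let $\ket{\phi}$ have a nonzero overlap with every eigenvector of $c$.
Then there is a stabilizable state with $\ket{1}=\ket{\phi}$ and spectrum $\pi$.
It attains both bounds in Eq.~(\ref{purity}).}

\medskip\noindent{\bf Proof:}~
(a) Let $k$ be a gap, and put $A:=\sum_{i\leq k<j}|c_{ij}|^2$.
Since $c$ is normal, $\sum_{i\leq k<j}|c_{ji}|^2=A$ as well.
Hence $\sum_{i\leq k<j}|X_{ij}|^2\leq4\eta A$.
Since ${\cal E}I=0$, we also have
\[
 \sum_{i\leq k<j}w_{ij}=\sum_{i\leq k<j}w_{ji}\geq(1-\eta)A .
\]
Replacing $p_i$ by $p_k$ and $p_j$ by $p_{k+1}$ can only increase the summands
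of $C_k$. Therefore
\begin{equation}
\label{Cnormal}
 C_k\leq A\Big[\frac{4\eta\,p_kp_{k+1}}{p_k-p_{k+1}}-(1-\eta)(p_k-p_{k+1})\Big]
 =A\,\frac{\eta(p_k+p_{k+1})^2-(p_k-p_{k+1})^2}{p_k-p_{k+1}} .
\end{equation}
So $C_k\leq0$ whenever $p_{k+1}\leq qp_k$.

Consider the continuous function
$m(t):=\max_{0\leq k\leq n}\sum_{i\leq k}[p_i(t)-\pi_i]$, which satisfies
$m(0)=0$.
Suppose that $m(t)>0$, and let $k$ be any maximizer.
Then $0<k<n$, $p_k\geq\pi_k$, and $p_{k+1}\leq\pi_{k+1}$, so
$p_{k+1}\leq qp_k$.
In particular $k$ is a gap, and $p_1+\cdots+p_k$ has the right derivative
$\Tr(P_k{\cal L}\rho)\leq C_k\leq0$.
Thus the right derivative of $m$ is nonpositive wherever $m>0$, which forces
$m\equiv0$.

A stabilizable state is the limit of the solution that starts at $I/n$, so it is
majorized by $\pi$.
The purity is monotone under majorization, and
\[
 \sum_k\pi_k^2=\frac{1-q}{1+q}\cdot\frac{1+q^n}{1-q^n},\qquad
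 \frac{1-q}{1+q}=\sqrt{\eta},\qquad q={\rm e}^{-2\,{\rm artanh}\sqrt{\eta}} .
\]
This gives Eq.~(\ref{purity}).

(b) The vectors $\ket{\phi},c\ket{\phi},\ldots,c^{n-1}\ket{\phi}$ are linearly
independent.
Orthonormalizing them in this order gives a basis in which $c$ is tridiagonal,
with all $c_{k,k+1}\neq0$.
For $\rho=\sum_k\pi_k\ket{k}\bra{k}$, only the pair $(k,k+1)$ contributes to
$C_k$. So Eq.~(\ref{Cnormal}) is an equality, and $C_k=0$.
The graph of $\rho$ is a path, and Theorem 2 applies. \qed

\medskip
By Eq.~(\ref{Fz}), an optimal feedback Hamiltonian in (b) is
\[
 F=\im\sqrt{\eta}\sum_{k=1}^{n-1}\big(c_{k,k+1}\ket{k}\bra{k+1}
     -c_{k+1,k}\ket{k+1}\bra{k}\big).
\]
Tridiagonal designs of this type were used for $\eta=1$ in \cite{tv1,tsw}.
For $n=2$, the bound (\ref{purity}) is the known Bloch radius $\sqrt{\eta}$
\cite{patti}.
As $n\to\infty$, it tends to the purity $\sqrt{\eta}$ known for a monitored
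oscillator \cite{dj}.
A geometric distribution also limits cooling by a finite thermal machine
\cite{clivaz}.
Note that feedback based on a state estimate is not subject to
Eq.~(\ref{purity}): it can stabilize an eigenstate of a measured spin component
for any $\eta>0$ \cite{mvh}.

\subsection{The optimal fidelity for weak noise}

Fix $c$, a target $\ket{\phi}$, a constant $a\geq0$, and matrices
$\hat b_1,\ldots,\hat b_M$.
Let $\eta=1-a\eps$ and $b_\nu=\sqrt{\eps}\,\hat b_\nu$, where
$\hat b_0:=\sqrt{a}\,c$. Define
\[
 Y:=c+c\dgg,\qquad
 S:=\sum_{\nu=0}^M\Pi\hat b_\nu\ket{\phi}\bra{\phi}\hat b_\nu\dgg\Pi,\qquad
 \delta(\eps):=\inf\big\{1-\bra{\phi}\rho\ket{\phi}:\rho\mbox{ is stabilizable}\big\}.
\]
We assume that $Y$ is not a scalar and that $S\neq0$.
The symbol $\sim$ means that the ratio of the two sides tends to $1$ as
$\eps\to0$.

\medskip\noindent{\bf Theorem 6.}~{\it
(a) If $V_0:=\|\Pi Y\ket{\phi}\|^2>0$, then
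\[
 \frac{\Tr S}{V_0}\leq\liminf_{\eps\to0}\frac{\delta(\eps)}{\eps}
 \leq\limsup_{\eps\to0}\frac{\delta(\eps)}{\eps}\leq(n-1)\frac{\Tr S}{V_0}.
\]
Otherwise $Y\ket{\phi}=y\ket{\phi}$ for some $y$. Let $\Delta:=\|Y-y\|$ be the
operator norm.

(b) If $Y$ is not a scalar on the range of $\Pi$, then
$\delta(\eps)\sim(2/\Delta)\sqrt{\eps\,\Tr S}$.

(c) If $Y$ is a scalar on the range of $\Pi$, then
$\delta(\eps)\sim(2/\Delta)\sqrt{\eps}\;\Tr\sqrt{S}$.

The same statements hold if the infimum is taken over the realizable states.}

\medskip\noindent{\bf Proof:}~
We prove the lower bounds for realizable states and the upper bounds for
stabilizable ones.
Write $f:=1-\bra{\phi}\rho\ket{\phi}$, $\mu:=1-p_1$, and
$\tau:=1-|\pro{1}{\phi}|^2$.
Clearly $f\geq\mu\geq p_2$.
From $\rho\leq p_1\ket{1}\bra{1}+\mu(I-\ket{1}\bra{1})$ we also get
\begin{equation}
\label{fbound}
 f\geq\mu+\tau-2\mu\tau .
\end{equation}
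For the lower bounds it suffices to consider families of states with $f\to0$.
For these, $\mu\to0$ and $\ket{1}\to\ket{\phi}$ up to a phase.
The quantities of Theorem 4, evaluated at the vector $\ket{1}$, then satisfy
$\Gamma=\eps(\Tr S+o(1))$ and $\Gamma'=O(\eps)$.

(a) Here $V\to V_0$, so $x_*\sim\eps\,\Tr S/V_0$.
Theorem 4 applied to $\ket{1}$ gives $f\geq p_2\geq p_1x_*$.
Theorem 4 applied to $\ket{\phi}$ gives the upper bound.

(b) We have $V\leq\|(Y-y)\ket{1}\|^2\leq\Delta^2\tau$.
So $C_1\geq0$ and Eq.~(\ref{C1}) imply $\Delta^2\tau\mu\geq\eps(\Tr S-o(1))$.
The lower bound follows from Eq.~(\ref{fbound}) and
$\mu+\tau\geq2\sqrt{\mu\tau}$.

For the upper bound, note that $n\geq3$.
Choose a unit vector $\ket{u}\perp\ket{\phi}$ that is not an eigenvector of $Y$,
with $d:=|\bra{u}(Y-y)\ket{u}|$ as close to $\Delta$ as we wish.
Fix $s>\sqrt{\Tr S}/d$, and set
\[
 \ket{1}=\sqrt{1-\tau}\,\ket{\phi}+\sqrt{\tau}\,\ket{u},\qquad
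 \ket{2}=-\sqrt{\tau}\,\ket{\phi}+\sqrt{1-\tau}\,\ket{u},
\]
\[
 \tau=p_2=s\sqrt{\eps},\qquad p_3=\cdots=p_n=\eps^{3/4}.
\]
For small $\eps$ the gaps are $1$ and $2$.
Since $|X_{12}|^2=\eta\tau(1-\tau)d^2$, we find
$C_1\geq\eps(d^2s^2-\Tr S-o(1))>0$. Also,
\[
 C_2\geq p_3\sum_{j\geq3}|X_{2j}|^2-O(\eps)
 =\eps^{3/4}\eta(1-\tau)\big[\bra{u}Y^2\ket{u}-\bra{u}Y\ket{u}^2\big]-O(\eps)>0 .
\]
By Theorem 3 this state is a limit of stabilizable states, and it has
$f\sim2s\sqrt{\eps}$.
Now let $s\to\sqrt{\Tr S}/d$ and $d\to\Delta$.

(c) Here $|X_{ij}|^2=\eta\Delta^2|\pro{i}{\phi}|^2|\pro{j}{\phi}|^2$ for
$i\neq j$.
Consider a family of states for which $\ket{1}\to\ket{\phi}$ and, for $j\geq2$,
\begin{equation}
\label{family}
 \ket{j}\to\ket{u_j},\qquad p_j/\sqrt{\eps}\to s_j,\qquad
 |\pro{j}{\phi}|^2/\sqrt{\eps}\to\alpha_j .
\end{equation}
Then $f/\sqrt{\eps}\to\sum_{j\geq2}(s_j+\alpha_j)$.
If $k=1$ or $s_k>s_{k+1}$, the terms of $C_k$ with $i\geq2$ are
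$O(\eps^{3/2})$, and
\begin{equation}
\label{Tk}
 C_k/\eps\to T_k:=\sum_{j>k}\big(\Delta^2s_j\alpha_j-S_j\big),\qquad
 S_j:=\bra{u_j}S\ket{u_j}.
\end{equation}

For the upper bound, let the $\ket{u_j}$ be eigenvectors of $S$ in the range of
$\Pi$, with $S_2\geq\cdots\geq S_n$.
Choose $s_2>\cdots>s_n$ with $s_j$ slightly greater than $\sqrt{S_j}/\Delta$, and
put $\alpha_j=s_j$.
A small rotation of the basis $\ket{\phi},\ket{u_2},\ldots,\ket{u_n}$ produces a
family satisfying Eq.~(\ref{family}).
All $T_k$ are positive, so these states are stabilizable for small $\eps$ by
Theorem 2.
The limit $2\sum_js_j$ of $f/\sqrt{\eps}$ is as close to
$(2/\Delta)\Tr\sqrt{S}$ as we wish.

For the lower bound, take realizable states with $f=O(\sqrt{\eps})$.
By Eq.~(\ref{fbound}), $\mu$ and $\tau$ are $O(\sqrt{\eps})$, so
Eq.~(\ref{family}) holds along a subsequence.
Then $T_k\geq0$ whenever $k=1$ or $s_k>s_{k+1}$.
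Since $T_1\geq0$ and $S\neq0$, some $s_j$ is positive; let $l$ be the last such
index.
If $l<n$, then $T_l\geq0$ forces $S_j=0$ for all $j>l$. In any case $T_l=0$.
Summation by parts gives
\[
 \sum_{j=2}^{l}\Big(\Delta^2\alpha_j-\frac{S_j}{s_j}\Big)
 =\frac{T_1}{s_2}+\sum_{k=2}^{l-1}T_k\Big(\frac1{s_{k+1}}-\frac1{s_k}\Big)\geq0 .
\]
Consequently,
\[
 \sum_{j\geq2}(s_j+\alpha_j)\geq\sum_{j=2}^{l}\Big(s_j+\frac{S_j}{\Delta^2s_j}\Big)
 \geq\frac{2}{\Delta}\sum_{j\geq2}\sqrt{S_j}\geq\frac{2}{\Delta}\Tr\sqrt{S},
\]
where the last step uses $\bra{u}S\ket{u}\geq\bra{u}\sqrt{S}\ket{u}^2$ for unit
vectors $\ket{u}$. \qed

\section{Examples}

\subsection{A single atom}

Let $c=\sqrt{\gamma}\,\sigma$ with $\sigma=\ket{g}\bra{e}$, and let $M=0$.
Take a state whose Bloch vector has length $R>0$, polar angle $\theta$ measured
from $\ket{e}$, and azimuth $\varphi$.
For its dominant eigenvector,
\[
 \Gamma=(1-\eta)\gamma\cos^4\frac{\theta}{2},\qquad
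 \Gamma'=(1-\eta)\gamma\sin^4\frac{\theta}{2},\qquad
 V=\eta\gamma(1-\sin^2\theta\cos^2\varphi).
\]
Equation (\ref{C1}) is an equality for $n=2$.
By Theorem 1, the state is realizable if and only if
\[
 (1-\eta)\big[2R\cos\theta+R^2(1+\cos^2\theta)\big]
 \leq\eta(1-R^2)(1-\sin^2\theta\cos^2\varphi).
\]
For $\varphi=0$, equality gives
\[
 (1-\eta+\cos^2\theta)R^2+2(1-\eta)R\cos\theta-\eta\cos^2\theta=0 .
\]
This is the curve that Wiseman, Mancini, and Wang \cite{wmw} found by optimizing
over $F$ and $H$ proportional to $\sigma_y$.
Their curve is thus optimal among all Hamiltonians.

\subsection{A maximally entangled state of two qubits}

Following \cite{wwm,yamamoto}, let $M=0$ and
\[
 c=-2\im\sqrt{\gamma}\,(\sigma\otimes I+I\otimes\sigma),\qquad
 \ket{\Phi}=\frac{\ket{ee}+\ket{gg}}{\sqrt2}.
\]
With $\ket{\Psi}=(\ket{eg}+\ket{ge})/\sqrt2$, we have
$c\ket{\Phi}=-2\im\sqrt{\gamma}\ket{\Psi}$ and
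$c\dgg\ket{\Phi}=2\im\sqrt{\gamma}\ket{\Psi}$.
Hence $Y\ket{\Phi}=0$.
The matrix $Y=-2\sqrt{\gamma}\,(\sigma_y\otimes I+I\otimes\sigma_y)$ has the
eigenvalues $0,0,\pm4\sqrt{\gamma}$.

For $\eta=1$, the Hamiltonians found in \cite{yamamoto} make $\ket{\Phi}$
steady. None of them makes it attractive, as follows from \cite{tv2} or from
Theorem 2(c).

For $\eta<1$, we have $\Gamma=\Gamma'=4\gamma(1-\eta)$ and $V=0$, so $x_*=1$.
Thus, however small the loss, no steady state has $\ket{\Phi}$ as a
nondegenerate dominant eigenvector.
The best states have a slightly tilted dominant eigenvector instead.
Theorem 6(b), with $\eps=1-\eta$, $\Tr S=4\gamma$, and $\Delta=4\sqrt{\gamma}$,
gives
\[
 \sup_{\rho\ {\rm stabilizable}}\bra{\Phi}\rho\ket{\Phi}
 =1-\sqrt{1-\eta}+o\big(\sqrt{1-\eta}\big).
\]

This sensitivity is caused by the phase of the local oscillator.
Replacing $c$ by $\im c$ leaves $\Gamma$ and $\Gamma'$ unchanged but gives
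$V=16\gamma\eta$.
Then $x_*=(1-\sqrt{\eta})/(1+\sqrt{\eta})$.
By Theorem 6(a), the least infidelity now lies between $(1-\eta)/4$ and
$3(1-\eta)/4$ to leading order.

\section{Concluding remarks}

The identity (\ref{key}) splits the effect of Markovian feedback into two parts.
One is the maximal purification rate $C_k$, which is fixed by the measurement
and the noise. The other is a mixing rate, which the designer can set to any
nonnegative value at each gap.
This is why the steady states are described by inequalities, and why the
Hamiltonians that realize them can be written down explicitly.

Several questions remain.
For degenerate spectra we have characterized realizability only up to closure.
In case (a) of Theorem 6 with $n\geq3$, Theorem 3 reduces the optimal fidelity
to a finite-dimensional optimization, but our closed-form bounds on its leading
coefficient differ by the factor $n-1$.
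Finally, we have allowed arbitrary $F$ and $H$.
If they must be local or bounded, the inequalities $C_k\geq0$ and all the upper
bounds on purity and fidelity still hold, but attaining them requires a
solution of Eqs.~(\ref{condF}) and (\ref{condH}) within the allowed class.

\end{document}
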